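\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm-}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\pa{\partial}
\newcommand\cP{\mathcal{P}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The inertia of plane graphs and the electron deficiency of fullerenes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C50; Secondary 05C10, 05C92, 15B48}
\keywords{inertia, plane graph, fullerene, Kasteleyn signs, total positivity, Borsuk--Ulam theorem}

\begin{abstract}
We bound the numbers of positive and negative eigenvalues of a weighted plane graph in terms of the lengths of its faces
modulo $4$. In particular, a fullerene on $n$ vertices has at most $n/2+2$ negative eigenvalues, for every choice of
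nonnegative edge weights. The constant $2$ is optimal and replaces a term of order $\sqrt n$. For unit weights the bound is
within one of P.\ Fowler's counterexamples to the electron deficiency conjecture. The proof reduces the signature to a
quadratic form on a system of cuts, which is then estimated using total positivity and the Borsuk--Ulam theorem.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{MWF}, D.\ Manolopoulos, D.\ Woodall and P.\ Fowler proved that the adjacency matrix of a leapfrog fullerene on $n$
vertices has exactly $n/2$ positive and $n/2$ negative eigenvalues. Here a \emph{fullerene} is a connected simple cubic plane
graph whose faces are pentagons and hexagons; by Euler's formula there are twelve pentagons. In H\"uckel theory the
eigenvectors are the $\pi$ orbitals of the corresponding carbon molecule. Positive eigenvalues are bonding, negative ones
are antibonding, and the neutral molecule fills the orbitals belonging to the $n/2$ largest eigenvalues. Write $n_+$ and
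$n_-$ for the numbers of positive and negative eigenvalues. Most fullerenes that have been computed have bonding orbitals to
spare, a phenomenon known as \emph{electron deficiency}, and it was conjectured that $n_+\geq n_-$ always holds.

Fowler \cite{Fowler} disproved this by finding fullerenes with $n_->n/2$, all of them on at least $628$ vertices. This leaves
the question of how badly the rule can fail: is the excess $n_--n/2$ bounded, and by what? The best general estimate we have
found in the literature is
\[
	n_-\leq \frac n2+\sqrt{\frac{3n}{5}},
\]
which follows from the theorem of L.\ Faria, S.\ Klein and M.\ Stehl\'ik \cite{FKS} on independent sets in fullerenes.

In this paper we show that the excess is at most $2$. We allow arbitrary nonnegative weights on the edges, which in the
chemical model means arbitrary bond strengths, and in this generality the answer is exact. The bound is a special case of an
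inequality for all plane graphs. Our main result, proved in section \ref{S:results}, is as follows.

\begin{thm-}
Let $G$ be a connected plane graph on $n$ vertices with $t_j$ faces of length congruent to $j$ modulo $4$, and let $A$ be
its adjacency matrix with any nonnegative edge weights. Then
\[
	n_-(A)\leq \frac n2+\max\Big\{0,\frac{t_1+2t_0+3t_3}{4}-1\Big\},\qquad
	n_+(A)\leq \frac n2+\max\Big\{0,\frac{t_3+2t_0+3t_1}{4}-1\Big\}.
\]
In particular every weighted fullerene satisfies
\[
	n_-(A)\leq \frac n2+2.
\]
Equality holds for suitable positive weights on infinitely many fullerenes, one of which is the buckminsterfullerene
$C_{60}$.
\end{thm-}

Note that faces of length $2$ modulo $4$ do not appear. These are the faces satisfying P.\ Kasteleyn's sign condition from
the theory of perfect matchings \cite{Kasteleyn}.

The idea of the proof is that a bipartite region contributes nothing to the signature. We cut the sphere along arcs running
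from one point to the exceptional faces. What remains is bipartite, so the signature is that of a quadratic form $Q$ carried
by the edges which cross the cuts, restricted to a space $\Lambda$ of boundary values. The cuts may be long, and
the dimension of $\Lambda$ is unbounded. However, Kasteleyn's condition makes $\Lambda$ totally nonnegative, so that after a
small perturbation its vectors change sign in the same ways as polynomials do. This yields a sphere in $\Lambda$, of nearly half its
dimension, on which $Q\geq0$. The Borsuk--Ulam theorem then bounds the negative index of $Q$.

Three features of the result are worth pointing out.
\begin{itemize}
\item Nothing is assumed about the positions of the exceptional faces. Pentagons may be adjacent or arbitrarily far apart.
\item Only the signs of the weights are used. The proof is therefore carried out for graphs with signed edges, and the two
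inequalities become a single statement.
\item For unit weights, the largest value of $n_--n/2$ over all fullerenes is now known to be $1$ or $2$. We do not
determine which.
\end{itemize}

Section \ref{S:positivity} contains the linear algebra and ends with the estimate for $Q$. Signed plane graphs are
introduced in section \ref{S:graphs}. In section \ref{S:reduction} we reduce the signature to the cuts and prove total
nonnegativity. The results are assembled in section \ref{S:results}, where we also treat fullerenes, and section
\ref{S:previous} compares them with earlier work.

\section{Quadratic forms and total positivity}\label{S:positivity}

\subsection{Inertia}
For a real symmetric matrix or quadratic form, $n_+$ and $n_-$ denote the largest dimensions of subspaces on which it is
positive or negative definite. They cannot decrease under a sufficiently small perturbation. We use two further standard
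facts. First, a symmetric matrix of rank $\rho$ has a nonsingular principal submatrix of order $\rho$, and this submatrix
has the same $n_\pm$. Second, suppose that
\[
	A=\begin{pmatrix}Q&K^T\\ K&0\end{pmatrix}\quad\text{on }\R^B\oplus\R^W,
\]
with $K:\R^B\to\R^W$ surjective. Then the form $A$ is equivalent to the sum of $Q|_{\ker K}$ and $|W|$ hyperbolic planes.
Hence
\begin{equation}\label{E:block}
	n_\pm(A)=|W|+n_\pm\big(Q|_{\ker K}\big),
\end{equation}
and $A$ is nonsingular if and only if $Q|_{\ker K}$ is nondegenerate.

\subsection{Sign patterns}\label{S:signs}
An $N$-dimensional subspace $\Lambda\subset\R^L$ is \emph{totally nonnegative} if it is the row space of an $N\times L$
matrix whose maximal minors are all nonnegative. It is \emph{totally positive} if they are all positive. We count the zero
subspace as both.

Every totally nonnegative subspace is a limit of totally positive ones. Indeed, for $0<q<1$ all minors of the matrix
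$\big(q^{(a-b)^2}\big)_{1\leq a,b\leq L}$ are positive \cite{GK}, and this matrix tends to the identity as $q\to0$. Multiply by it
and apply the Cauchy--Binet formula.

Let $\cP_k$ be the space of real polynomials of degree at most $k$, and let $m>k$. The hyperplanes $\{P(z)=0\}$,
$z=1,\dots,m$, divide $\cP_k$ into a fan of pointed polyhedral cones. Its rays are spanned by the polynomials
\[
	\pm P_Z,\qquad P_Z(y)=\prod_{z\in Z}(y-z),\qquad Z\subset\{1,\dots,m\},\quad |Z|=k.
\]
Two polynomials in the same cone never have opposite signs at any of $1,\dots,m$. The following property is classical
\cite{GK}. Throughout, $\sgn 0=0$.

\begin{lem}\label{L:signs}
Let $\Lambda\subset\R^L$ be totally positive of dimension $N\geq1$, and let $R\in\cP_{N-1}$. Then there is $p\in\Lambda$ with
$\sgn p_a=\sgn R(a)$ for $a=1,\dots,L$.
\end{lem}
\begin{proof}
Use the fan above with $k=N-1$ and $m=L$. The polynomial $R$ is a nonnegative combination of the rays of one cone, and no
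signs cancel in this combination. So it suffices to treat $R=P_Z$, where $Z=\{z_1<\dots<z_{N-1}\}$. Let $v_1,\dots,v_L$ be
the columns of a matrix with row space $\Lambda$ and positive maximal minors. The vector
\[
	p_a=\det(v_{z_1},\dots,v_{z_{N-1}},v_a)
\]
lies in $\Lambda$. It vanishes on $Z$, and elsewhere it has the sign $(-1)^{\#\{z\in Z\,:\,z>a\}}=\sgn P_Z(a)$.
\end{proof}

\subsection{Folded forms}
Divide $\{1,\dots,L\}$ into $t$ consecutive blocks, each of positive even length, and let $\sigma$ be the involution which
reverses each block. A \emph{folded form with $t$ blocks} is a quadratic form
\[
	Q(p)=\sum_{a=1}^L c_a\,p_a\,p_{\sigma a},\qquad c_a\geq0.
\]

\begin{prop}\label{P:fold}
Let $Q$ be a folded form with an even number $t\geq2$ of blocks. Let $\Lambda\subset\R^L$ be totally nonnegative of
dimension $N$, and suppose that $N/2+t/4\in\Z$. Then
\[
	n_-\big(Q|_\Lambda\big)\leq \frac N2+\frac t4-1.
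\]
\end{prop}
\begin{proof}
The number $k=N/2-t/4$ is an integer, and the asserted bound equals $N-k-1$. If $k<0$ there is nothing to prove, so let
$k\geq0$. By approximation we may assume that $\Lambda$ is totally positive.

Within a block the pairs $\{a,\sigma a\}$ are nested. List all $m=L/2$ pairs, block by block, going from the innermost pair
to the outermost in odd-numbered blocks, and from the outermost to the innermost in even-numbered blocks. Let
$\varphi(a)=\varphi(\sigma a)\in\{1,\dots,m\}$ be the position of $\{a,\sigma a\}$ in this list. Since $2m\geq N>2k$, we
have $m>k$.

We claim that for each $Z\subset\{1,\dots,m\}$ with $|Z|=k$ there is $p^Z\in\Lambda$ such that
\begin{equation}\label{E:ray}
	\sgn p^Z_a=\sgn P_Z(\varphi(a)),\qquad a=1,\dots,L.
\end{equation}
To see this, consider the polynomial of degree $2k$
\[
	R_0(x)=\prod_{b\,:\,\varphi(b)\in Z}(x-b).
\]
Both $R_0(a)$ and $P_Z(\varphi(a))$ vanish exactly when $\varphi(a)\in Z$. For any other $a$, let $d(a)$ be the number of
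pairs with position in $Z$ whose two members lie on opposite sides of $a$. Then $\sgn R_0(a)=(-1)^{d(a)}$.

Suppose that $a$ lies in block $2\nu-1$ or block $2\nu$. Let $y_\nu$ be the half-integer which separates the positions of
these two blocks in the list. By the choice of ordering, the positions strictly between $\varphi(a)$ and $y_\nu$ are exactly
those of the pairs enclosing $a$. Therefore
\[
	\sgn P_Z(\varphi(a))=\sgn P_Z(y_\nu)\,(-1)^{d(a)}=\sgn P_Z(y_\nu)\,\sgn R_0(a).
\]
The factor $\sgn P_Z(y_\nu)$ is constant on each of the $t/2$ double blocks. We can thus multiply $\pm R_0$ by at most
$t/2-1$ linear factors, with roots between consecutive double blocks, to obtain a polynomial $R$ with
$\sgn R(a)=\sgn P_Z(\varphi(a))$ for all $a$. Its degree is at most $2k+t/2-1=N-1$, so Lemma \ref{L:signs} proves the claim.

Now consider the fan in $\cP_k$ defined by the points $1,\dots,m$, and assign $\pm p^Z$ to the ray generator $\pm P_Z$. For
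each nonzero cone $C$, let $P_C$ be the sum of its ray generators and let $p_C$ be the sum of the vectors assigned to them.
The $P_C$ generate the rays of the barycentric subdivision, which is a simplicial fan. Extending $P_C\mapsto p_C$ linearly
over its cones, we get a continuous odd map $\Psi:\cP_k\to\Lambda$. Since no signs cancel within a cone, \eqref{E:ray} gives
\[
	\sgn\Psi(P)_a=\sgn P(\varphi(a))\qquad\text{for all $P$ and $a$.}
\]
It follows that $Q(\Psi(P))\geq0$. Also $\Psi(P)\neq0$ when $P\neq0$, because $m>k$.

Let $Q$ be negative definite on a subspace $\Lambda'\subset\Lambda$. Then $\Psi(P)\notin\Lambda'$ for $P\neq0$, so $\Psi$
induces an odd map without zeros from the sphere $S^k\subset\cP_k$ to $\Lambda/\Lambda'$. By the Borsuk--Ulam theorem,
$N-\dim\Lambda'\geq k+1$.
\end{proof}

\section{Signed plane graphs}\label{S:graphs}

A \emph{signed plane graph} is a finite connected graph $G$ embedded in the sphere, with loops and multiple edges allowed,
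together with a sign $s(e)=\pm1$ on each edge. A \emph{weighting} is a choice of real numbers $w(e)$ with $s(e)w(e)\geq0$.
Thus an edge keeps its sign even if its weight is zero. The associated symmetric matrix $A$ is defined by
\[
	\langle Au,u\rangle=2\sum_{e=vv'}w(e)\,u(v)\,u(v'),\qquad u\in\R^V,
\]
where $V$ is the vertex set. We write $n=|V|$.

For a closed walk $C$, put
\[
	h(C)=-\prod_{e\in C}\big(-i\,s(e)\big),
\]
with edges counted with multiplicity. Then $h(C)=\pm1$ if and only if $C$ has even length. For a face $f$, let $h(f)$ be the
value of $h$ on its boundary walk, and define
\[
	h(f)=e^{2\pi i\theta_f},\qquad \theta_f\in\big\{0,\tfrac14,\tfrac12,\tfrac34\big\},\qquad
	\Theta=\sum_f\theta_f.
\]
The equation $h(f)=1$ is Kasteleyn's condition. If all signs are positive then $4\theta_f\equiv2-|f|\pmod4$, where $|f|$ is
the length of $f$. If all are negative then $4\theta_f\equiv|f|-2\pmod 4$.

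\begin{lem}\label{L:euler}
In a signed plane graph the following hold.
\begin{enumerate}
\item $n/2+\Theta$ is an integer.
\item If a cycle $C$ bounds a disc with $\kappa$ vertices in its interior, then $h(C)=(-1)^\kappa\prod_fh(f)$, where the
product is over the faces in the disc.
\item If a face $f$ is split into $f'$ and $f''$ by inserting a path with $\mu$ new vertices, then
$h(f')h(f'')=(-1)^\mu h(f)$.
\end{enumerate}
\end{lem}
\begin{proof}
An edge traversed twice contributes the factor $-1$. If there are $E$ edges and $F$ faces, then
\[
	\prod_fh(f)=(-1)^{E+F}=(-1)^n
\]
by Euler's formula, which proves (1). If the disc in (2) has $E'$ interior edges and $F'$ faces, the product over these faces
is $(-1)^{E'+F'+1}h(C)$, and $\kappa-E'+F'=1$. In (3) there is one more face, and there are $\mu+1$ new edges, each
traversed twice.
\end{proof}

We shall modify weighted graphs by two moves.
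\begin{itemize}
\item[(L)] Insert a loop of positive sign and weight zero in a face $f$ with $\theta_f>0$. The matrix $A$ is unchanged. The
loop bounds a new face with $\theta=1/4$, and by Lemma \ref{L:euler}(3) the rest of $f$ has $\theta=\theta_f-1/4$.
\item[(S)] Replace an edge $vv'$ of sign $s$ and weight $w$ by a path $v,a,b,v'$ with signs $-s,+,+$ and weights $-w,1,1$.
No $h(f)$ changes. The identity
\[
	-w\,u(v)u(a)+u(a)u(b)+u(b)u(v')=w\,u(v)u(v')+\big(u(a)+u(v')\big)\big(u(b)-w\,u(v)\big)
\]
shows that the new form is equivalent to the sum of the old one and a hyperbolic plane.
\end{itemize}
Both moves therefore preserve $\Theta$, the difference $n_-(A)-n/2$, and nonsingularity of $A$.

\section{Reduction to the cuts}\label{S:reduction}

In this section $\Theta>0$, and we put $t=4\Theta$. This is an even integer by Lemma \ref{L:euler}(1). Proposition
\ref{P:normal} collects all the edges which obstruct bipartiteness in one disc and arranges their signs. Proposition
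\ref{P:tnn} describes the boundary values of the bipartite graph outside that disc.

\begin{prop}\label{P:normal}
After finitely many moves {\rm(L)} and {\rm(S)}, there are a closed disc $U$ in the sphere, a partition $V=B\sqcup W$ into
black and white vertices, and signs $\eta_1,\dots,\eta_L$ with the following properties.
\begin{enumerate}
\item[(a)] The circle $\pa U$ meets $G$ exactly in black vertices $x_1,\dots,x_L$, in this cyclic order. We call these the
\emph{terminals}. The set $G\cap U$ consists of disjoint edges $e_a=e_{\sigma a}=x_ax_{\sigma a}$, where $\sigma$ reverses
each of $t$ consecutive blocks of positive even length.
\item[(b)] Every other edge joins a black vertex to a white one, and each terminal lies on exactly one such edge.
\item[(c)] $s(e_a)=\eta_a\eta_{\sigma a}$ for all $a$.
\item[(d)] Let $G^+$ be obtained from $G$ by adding the circle $\pa U$, with a new vertex $y_a$ between $x_a$ and $x_{a+1}$,
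indices being taken modulo $L$. The new edges can be signed so that every face of $G^+$ outside $U$ has $h=1$, and so that
for $a<L$ the two signs at $y_a$ have product $\eta_a\eta_{a+1}$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply (L) $4\theta_f$ times in each face $f$. There are now $t$ faces $f_1,\dots,f_t$ with $\theta=1/4$, each bounded by a
loop, and all other faces have $h=1$. In particular the $f_j$ are the only faces of odd length.

Choose a point $O$ in one of the other faces. The union of the closures of the $f_j$ has connected complement. So we can
join $O$ to a point of each $f_j$ by a simple arc $\gamma_j$, in such a way that the arcs meet only at $O$, avoid the
vertices, and cross the edges transversally in finitely many points. We also require that $\gamma_j$ cross the boundary of
$f_j$ exactly once and avoid the other odd faces. Number the arcs in their cyclic order at $O$. Using (S), insert a pair of
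vertices around each crossing point. Every crossed edge is then crossed once, its ends have degree two, and the crossed edges
are disjoint.

Modulo $2$, the number of crossings on the boundary walk of a face equals the number of ends of arcs in that face. Since $t$
is even, this has the parity of the length of the face. Face boundaries generate the cycle space modulo $2$, so every cycle
contains an even number of uncrossed edges. We can therefore colour the vertices so that the ends of an edge have the same
colour exactly when it is crossed. If a crossed edge has white ends, apply (S) to it once more, placing the new vertices on
either side of the crossing, and colour them black.

Let $U$ be a thin neighbourhood of $\bigcup\gamma_j$ which meets $G$ exactly in the crossed edges, with their ends on
$\pa U$. Number these ends along $\pa U$, starting between $\gamma_t$ and $\gamma_1$. Each arc $\gamma_j$ gives one block,
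and (a) and (b) hold.

It remains to choose the signs. Let $r_a$ be the product of the two signs at $y_a$. The faces of $G^+$ inside $U$ are of
three kinds. There is a \emph{central} face containing $O$. There are \emph{strips}, of length $6$, between consecutive
crossings on an arc. Finally there are $t$ \emph{tips}, of length $3$, at the ends of the arcs. The faces outside $U$ have
even length, by (b).

The paths $x_ay_ax_{a+1}$ which lie in a given face $f$ of $G$ cut it into pieces. If there are $c$ such paths, there are
$c+1$ pieces, and their adjacency graph is a tree. Changing $r_a$ reverses the sign of $h$ on the two adjacent pieces. Choose
a root for the tree: the central face or the tip if $f$ contains one, and any piece otherwise. All other pieces have even
length. Working inward from the leaves, we choose the $r_a$ so that all of them have $h=1$. By Lemma \ref{L:euler}(3), the
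root then has
\[
	h=(-1)^c\,h(f).
\]
If $f$ is an odd face, then $c=1$, and the tip has $h=-i$. If $f$ is neither odd nor contains $O$, then $c$ is twice the
number of strips in $f$, so the root has $h=1$. Thus all strips and all faces outside $U$ have $h=1$, and all tips have
$h=-i$.

Put $\eta_1=1$ and $\eta_{a+1}=\eta_ar_a$ for $a<L$. Then (d) holds. Let $\varepsilon_a=s(e_a)\eta_a\eta_{\sigma a}$. On a
tip we have $\sigma a=a+1$ and $h=-i\,s(e_a)r_a$, so $\varepsilon_a=1$. On the strip between $e_a$ and $e_{a+1}$ we have
\[
	1=h=s(e_a)\,s(e_{a+1})\,r_a\,r_{\sigma a-1}=\varepsilon_a\varepsilon_{a+1}.
\]
Hence $\varepsilon_a=1$ throughout each block, which is (c).
\end{proof}

Assume from now on that $G$ has this form. By (a) and (b),
\[
	A=\begin{pmatrix}Q_B&K^T\\ K&0\end{pmatrix}\quad\text{on }\R^B\oplus\R^W,
\]
where $Q_B$ involves only the edges $e_a$. Define the boundary map
\[
	\beta:\R^B\to\R^L,\qquad (\beta u)_a=\eta_a\,u(x_a).
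\]
By (c), we have
\begin{equation}\label{E:Q}
	\langle Q_Bu,u\rangle=Q(\beta u),\qquad Q(p)=\sum_{a=1}^L|w(e_a)|\,p_a\,p_{\sigma a},
\end{equation}
and $Q$ is a folded form with $t$ blocks.

The next statement is a form of the total nonnegativity of planar boundary measurements \cite{Postnikov,Speyer}. We give a
proof because the precise signs matter.

\begin{prop}\label{P:tnn}
Suppose that $A$ is nonsingular. Then $K$ is surjective, $\beta$ is injective on $\ker K$, and
\[
	\Lambda=\beta(\ker K)\subset\R^L
\]
is totally nonnegative, of dimension $N=|B|-|W|$.
\end{prop}
\begin{proof}
The rows of $K$ are independent because those of $A$ are. If $Ku=0$ and $\beta u=0$, then $Q_Bu=0$, so $(u,0)\in\ker A$ and
$u=0$. This proves the first two assertions and the formula for $N$. We may assume that $N\geq1$.

Fix a matrix whose rows are a basis of $\Lambda$. For $I\subset\{1,\dots,L\}$ with $|I|=N$, let $\Delta_I$ be the maximal
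minor with columns $I$. Let $K_I$ be the square matrix obtained from $K$ by deleting the columns $x_a$, $a\in I$. Then
$\Delta_I\neq0$ if and only if no nonzero vector of $\ker K$ vanishes at these terminals, that is, if and only if
$\det K_I\neq0$. We must show that all nonzero $\Delta_I$ have the same sign.

Let $D$ be the closed disc complementary to the interior of $U$. Let $H$ be the bipartite graph obtained from $G$ by deleting
the edges $e_a$, so that $H\subset D$ and the terminals have degree one in $H$. By (d) and Lemma \ref{L:euler}(2), a cycle
$C$ of $G^+$ lying in $D$ satisfies
\begin{equation}\label{E:cycle}
	h(C)=(-1)^{\kappa(C)},
\end{equation}
where $\kappa(C)$ is the number of vertices in the interior of the disc which $C$ bounds in $D$.

\emph{Step 1: there is no cancellation in $\det K_I$.} This is Kasteleyn's argument. The terms of the determinant correspond
to the perfect matchings of $H-\{x_a:a\in I\}$; call these \emph{$I$-matchings}. Two of them differ along disjoint cycles.
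Such a cycle $C$ contains no terminal, and the vertices inside it are matched among themselves. So $\kappa(C)$ is even, and
$h(C)=1$. If $C$ has length $2\ell$, this says that
\[
	\prod_{e\in C}s(e)=(-1)^{\ell-1},
\]
which is the sign of the cyclic permutation relating the two matchings on $C$. Hence all nonzero terms of $\det K_I$ have
the same sign. Consequently $\det K_I\neq0$ if and only if there is an $I$-matching all of whose weights are nonzero.

\emph{Step 2: comparison of two minors.} By the exchange property of bases, any two sets with nonzero minors are connected by
a sequence of such sets in which one element changes at a time. It therefore suffices to consider
\[
	I=I_0\cup\{a\},\qquad J=I_0\cup\{b\},\qquad a<b,\qquad \Delta_I\Delta_J\neq0.
\]
Let $\mu$ be the number of elements of $I_0$ strictly between $a$ and $b$. Up to scale, there is a unique nonzero
$u\in\ker K$ which vanishes at the terminals indexed by $I_0$. Taking $\beta u$ as one of the basis vectors of $\Lambda$
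gives
\begin{equation}\label{E:ratio}
	\frac{\Delta_J}{\Delta_I}=(-1)^\mu\,\eta_a\eta_b\,\frac{u(x_b)}{u(x_a)}.
\end{equation}

Choose an $I$-matching $M$ and a $J$-matching $M'$ with nonzero weights. Their union contains a path $\pi$ from $x_a$ to
$x_b$, say of length $2\ell$, which alternates between $M'$ and $M$. Continuously shrink to zero the weights of all edges of
$H$ outside $M\cup\pi$. The $I$-matching $M$ and the $J$-matching $M\mathbin{\triangle}\pi$ keep their weights. By Step 1,
both $K_I$ and $K_J$ stay nonsingular. So the ratio $u(x_b)/u(x_a)$ varies continuously and is never zero. At the end of the
deformation, each white vertex of $\pi$, with edges $e,e'$ on $\pi$, forces the values of $u$ at its two neighbours on $\pi$
to have ratio $-w(e)/w(e')$. Therefore, for the original weights too,
\begin{equation}\label{E:path}
	\sgn\frac{u(x_b)}{u(x_a)}=(-1)^\ell\prod_{e\in\pi}s(e).
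\end{equation}

Close $\pi$ to a cycle $C$ using the arc $x_ay_ax_{a+1}\cdots y_{b-1}x_b$ of $\pa U$. All vertices of $\pi$ except $x_a$ are
matched by $M$ along $\pi$. So the vertices inside $C$ are matched by $M$ either to each other or to terminals $x_c$ with
$a<c<b$ and $c\notin I_0$. Each of these $b-a-1-\mu$ terminals is matched to a vertex inside $C$. Hence
$\kappa(C)\equiv b-a-1-\mu\pmod2$. The cycle has length $2\ell+2(b-a)$, and the signs along the arc have product
$\eta_a\eta_b$, so \eqref{E:cycle} reads
\[
	-(-1)^{\ell+b-a}\,\eta_a\eta_b\prod_{e\in\pi}s(e)=(-1)^{b-a-1-\mu}.
\]
Equivalently, $(-1)^\ell\eta_a\eta_b\prod_{e\in\pi}s(e)=(-1)^\mu$. Together with \eqref{E:ratio} and \eqref{E:path}, this
gives $\Delta_J/\Delta_I>0$.
\end{proof}

\section{Results}\label{S:results}

\begin{thm}\label{T:main}
For every weighting of a signed plane graph on $n$ vertices,
\[
	n_-(A)\leq\frac n2+\max\{0,\Theta-1\}.
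\]
\end{thm}
\begin{proof}
If $\Theta=0$, all faces have even length and $G$ is bipartite. The spectrum of $A$ is then symmetric about zero, so
$n_-(A)\leq n/2$.

Suppose next that $\Theta>0$ and that $A$ is nonsingular. The moves preserve $\Theta$ and $n_-(A)-n/2$, so we may assume that
$G$ is as in Proposition \ref{P:normal}. By \eqref{E:block}, \eqref{E:Q} and Proposition \ref{P:tnn},
\[
	n_-(A)=|W|+n_-\big(Q|_\Lambda\big)=\frac{n-N}{2}+n_-\big(Q|_\Lambda\big),
\]
with $\Lambda$ totally nonnegative of dimension $N$. Since $N\equiv n\pmod2$ and $t=4\Theta$, Lemma \ref{L:euler}(1) shows that
$N/2+t/4$ is an integer. Proposition \ref{P:fold} now gives $n_-(A)\leq n/2+\Theta-1$.

Finally, let $A$ have nullity $\rho>0$. Choose a set $S$ of $\rho$ vertices such that the principal submatrix $A_0$ on
$V\setminus S$ is nonsingular; then $n_-(A_0)=n_-(A)$. Attach to each vertex of $S$ a new vertex of degree one, by an edge of
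weight $1$, and let $A'$ be the resulting matrix. Apply \eqref{E:block} with the new vertices in the role of $W$. It shows
that $A'$ is nonsingular and that $n_-(A')=n_-(A)+\rho$. Each new edge reverses the sign of $h$ on one face, so the new graph
has $\Theta'\leq\Theta+\rho/2$. By the cases already treated,
\[
	n_-(A)+\rho\leq\frac{n+\rho}{2}+\max\{0,\Theta'-1\}\leq\frac n2+\rho+\max\{0,\Theta-1\}.\qedhere
\]
\end{proof}

\begin{cor}\label{C:faces}
Let $G$ be a connected plane graph with $t_j$ faces of length congruent to $j$ modulo $4$. For all nonnegative edge weights,
\[
	n_-(A)\leq \frac n2+\max\Big\{0,\frac{t_1+2t_0+3t_3}{4}-1\Big\},\qquad
	n_+(A)\leq \frac n2+\max\Big\{0,\frac{t_3+2t_0+3t_1}{4}-1\Big\}.
\]
\end{cor}
\begin{proof}
Apply Theorem \ref{T:main} to $A$ with all signs positive, and to $-A$ with all signs negative.
\end{proof}

\subsection{Fullerenes}\label{S:fullerenes}
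For faces of length $3$, $4$, $5$ or $6$ with positive signs we have $\theta_f=(6-|f|)/4$. In a cubic plane graph, Euler's
formula gives $\sum_f(6-|f|)=12$. So when only these lengths occur, $\Theta=3$ regardless of the size of the graph.

\begin{thm}\label{T:fullerene}
Let $G$ be a connected simple cubic plane graph on $n$ vertices whose faces have length at most $6$, for instance a
fullerene. For all nonnegative edge weights,
\[
	n_-(A)\leq\frac n2+2.
\]
There are infinitely many fullerenes, including $C_{60}$, for which equality holds with suitable positive weights.
\end{thm}
\begin{rem}
In chemical terms, a neutral fullerene has at most two occupied antibonding $\pi$ orbitals, whatever its size and its bond
strengths.
\end{rem}
\begin{proof}
The inequality is Theorem \ref{T:main} with $\Theta=3$.

For equality, let $F$ be a fullerene whose pentagons can be divided into four triples, the members of each triple sharing a
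vertex. The dodecahedron is an example, since the icosahedron has four pairwise disjoint triangular faces. For infinitely many
others, subdivide each face of a tetrahedron regularly into $k^2$ triangles, with $k\geq3$. Pass to the dual graph and
contract each of its four triangular faces to a vertex. The three hexagons around each of them become pentagons, and the
result is a fullerene on $4k^2-8$ vertices.

Let $G$ be the leapfrog of $F$, that is, the truncation of its dual. It is a fullerene, and it is $C_{60}$ when $F$ is the
dodecahedron. The faces of $F$ give disjoint facial cycles of $G$, of the same lengths, which cover all vertices. Each vertex
of $F$ gives a hexagon of $G$ whose alternate edges lie on the three cycles corresponding to the faces at that vertex. For
each of the four triples, take the symmetric difference of its three pentagons with this hexagon. It is a single cycle of
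length $15$. So the vertex set of $G$ is covered by four disjoint $15$-cycles together with disjoint $6$-cycles.

Give weight $1$ to the edges of these cycles and weight $0$ to the others. A $6$-cycle has three positive and three negative
eigenvalues. The eigenvalues $2\cos(2\pi j/15)$ of a $15$-cycle comprise seven positive and eight negative ones. Hence $A$ is
nonsingular and $n_-(A)=n/2+2$. This persists when the zero weights are replaced by sufficiently small positive ones.
\end{proof}

We close with some comments on the scope of these results.
\begin{itemize}
\item The examples just given require unequal weights, since a leapfrog fullerene with unit weights has $n_-=n/2$ by
\cite{MWF}. Fowler's examples \cite{Fowler} have unit weights and $n_-\geq n/2+1$. We do not know whether $n/2+2$ occurs
with unit weights.
\item On the other side, Corollary \ref{C:faces} gives $n_+(A)\leq n/2+8$ for all weighted fullerenes, and we make no claim
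that $8$ is optimal. Thus a nonsingular weighted fullerene satisfies $-4\leq n_+-n_-\leq16$. Our inequalities are upper
bounds for $n_\pm$, and they do not bound the nullity.
\item If a cubic plane graph has only triangular and hexagonal faces, it has four triangles. Corollary \ref{C:faces} then
gives $n_+(A)\leq n/2$ for all nonnegative weights.
\end{itemize}

\section{Relation to previous results}\label{S:previous}

The usual way to bound the inertia from above is to exhibit a large subspace on which the form has one sign. An independent
set of size $\alpha$ gives an isotropic subspace, and hence D.\ Cvetkovi\'c's inequality $n_\pm\leq n-\alpha$ for all
weights; see \cite{CDS}. Faria, Klein and Stehl\'ik \cite{FKS} proved that a fullerene has
$\alpha\geq n/2-\sqrt{3n/5}$, with equality for an infinite family. This gives the estimate quoted in the introduction, and it
shows that independent sets cannot give a bounded error. In Proposition \ref{P:fold} the subspace is replaced by an odd map
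from a sphere, and the loss depends only on the number of cuts.

Exact counts were known for special families with unit weights. Besides the leapfrog theorem \cite{MWF}, there is the theorem
of M.\ DeVos, L.\ Goddyn, B.\ Mohar and R.\ \v S\'amal \cite{DGMS} for cubic plane graphs with triangular and hexagonal faces:
after removing the eigenvalues $3,-1,-1,-1$, the spectrum is symmetric about zero. Both proofs rely on a global structure which
a general fullerene lacks. For arbitrary graphs, H.\ Ma, W.\ Yang and S.\ Li \cite{MYL} bounded the signature by the number of odd
cycles. That number is unbounded over fullerenes, whereas Corollary \ref{C:faces} counts only faces.

Several ingredients of our argument are classical. The sign condition, Lemma \ref{L:euler}(2) and Step 1 of Proposition
\ref{P:tnn} go back to Kasteleyn \cite{Kasteleyn}. The total nonnegativity of boundary measurements of planar networks is due
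to A.\ Postnikov \cite{Postnikov}, and its formulation through Kasteleyn matrices is explained by D.\ Speyer \cite{Speyer}.
The description of sign patterns in totally positive subspaces is due to F.\ Gantmacher and M.\ Krein \cite{GK}. Applying the
Borsuk--Ulam theorem to a sphere of sign patterns with a bounded number of changes is the method of C.\ Hobby and J.\ Rice
\cite{HR}. What is added here is the reduction of a non-bipartite plane graph to a folded form, and the estimate of Proposition
\ref{P:fold} for its negative index.

\begin{thebibliography}{DGM\v S}

\bibitem[CDS]{CDS}
D.~Cvetkovi\'c, M.~Doob and H.~Sachs, \emph{Spectra of Graphs}, Academic Press, New York, 1980.

\bibitem[DGM\v S]{DGMS}
M.~DeVos, L.~Goddyn, B.~Mohar and R.~\v S\'amal, \emph{Cayley sum graphs and eigenvalues of $(3,6)$-fullerenes},
J. Combin. Theory Ser. B \textbf{99} (2009), 358--369.

\bibitem[FKS]{FKS}
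L.~Faria, S.~Klein and M.~Stehl\'ik, \emph{Odd cycle transversals and independent sets in fullerene graphs},
SIAM J. Discrete Math. \textbf{26} (2012), 1458--1469.

\bibitem[Fow]{Fowler}
P.~W. Fowler, \emph{Fullerene graphs with more negative than positive eigenvalues: the exceptions that prove the rule of
electron deficiency?}, J. Chem. Soc. Faraday Trans. \textbf{93} (1997), 1--3.

\bibitem[GK]{GK}
F.~R. Gantmacher and M.~G. Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems},
revised edition, AMS Chelsea, Providence, 2002.

\bibitem[HR]{HR}
C.~R. Hobby and J.~R. Rice, \emph{A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. \textbf{16} (1965),
665--670.

\bibitem[Kas]{Kasteleyn}
P.~W. Kasteleyn, \emph{Graph theory and crystal physics}, in: Graph Theory and Theoretical Physics, Academic Press, London,
1967, 43--110.

\bibitem[MYL]{MYL}
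H.~Ma, W.~Yang and S.~Li, \emph{Positive and negative inertia index of a graph}, Linear Algebra Appl. \textbf{438} (2013),
331--341.

\bibitem[MWF]{MWF}
D.~E. Manolopoulos, D.~R. Woodall and P.~W. Fowler, \emph{Electronic stability of fullerenes: eigenvalue theorems for
leapfrog carbon clusters}, J. Chem. Soc. Faraday Trans. \textbf{88} (1992), 2427--2435.

\bibitem[Pos]{Postnikov}
A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem[Spe]{Speyer}
D.~E. Speyer, \emph{Variations on a theme of Kasteleyn, with application to the totally nonnegative Grassmannian},
Electron. J. Combin. \textbf{23} (2016), Paper 2.24.

\end{thebibliography}

\end{document}
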